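# Fluctuations and large deviations of the arcsine law in the random hopping time dynamics of the REM

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gayrard showed that the time-time correlation function of the random hopping time dynamics of the REM converges to a generalized arcsine distribution function. We determine the error in this convergence. At every temperature, and on every scale below the extreme ones, the correlation function obeys a central limit theorem with respect to the disorder. In the arcsine phase we also find its $1/n$ bias, the exact size of its almost sure fluctuations, and its large deviations. This identifies the scales on which the arcsine law holds almost surely. Arbitrary initial states are treated as well.

## 1. Introduction.

### 1.1. The setting.

The main theorem of [G] is a law of large numbers: a correlation function that depends on the disorder converges to a deterministic limit. We sharpen it in two ways.

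1) We compute the error: its mean, its limit law, its almost sure size and its large deviations.

2) We settle the mode of convergence on the last scales before equilibrium, which [G] leaves open, and we remove the hypotheses on the initial distribution and on short scales.

Let $\mathcal V_n=\{-1,1\}^n$, $N=2^n$ and $\sigma=\beta\sqrt n$, where $\beta>0$ is fixed. The landscape is $\tau_n(x)=e^{-\sigma H_n(x)}$, with $(H_n(x))_{x\in\mathcal V_n}$ independent standard Gaussian variables. All landscapes are defined on one probability space, with law $\mathbb P$. Their dependence across $n$ is arbitrary unless we say that *the landscapes are independent*.

The random hopping time dynamics $X_n$ waits at $x$ for an exponential time of mean $\tau_n(x)$ and then moves to a uniformly chosen neighbour. Its jump chain $J_n$ is the simple random walk. Given a scale $r_n\ge1$, let $\mathcal C_{n,\mu}(t,s)$ be the probability, for a fixed landscape and initial distribution $\mu$, that $X_n$ does not jump during $(r_nt,r_n(t+s))$. We write $\mathcal C_{n,x}$ if $\mu=\delta_x$, and $\mathcal C_n$ if $\mu$ is uniform. Throughout, $t,s>0$.

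**Definition 1.1.** Set $b_n=1/\mathbb P(\tau_n(x)\ge r_n)$ and assume that $\varepsilon=\lim n^{-1}\log_2b_n$ exists. The scale is *short* if $\varepsilon=0$. It is *intermediate* if $\varepsilon>0$ and $b_n/2^n\to0$. It is *extreme* if $b_n/2^n$ has a limit in $(0,\infty)$.

Let $\gamma(x)=\tau_n(x)/r_n$ be the rescaled landscape, and set
$$\alpha_n=\frac{\log r_n}{\sigma^2},\quad d_n=\frac{e^{-\alpha_n^2\sigma^2/2}}{\sigma\sqrt{2\pi}},\quad K_n=Nd_n,\quad \ell_n=\mathbb E\frac{\gamma(x)}{1+\gamma(x)},\quad v_n=\frac{\sqrt{K_n}}{N\ell_n}.$$
By the Gaussian tail asymptotics, $\alpha_n\to\alpha:=\sqrt{2\varepsilon\log2}/\beta$. Moreover $K_n\sim\alpha2^n/b_n$ if $\varepsilon>0$, and $K_n=2^{n-o(n)}$ if $\varepsilon=0$. The number $K_n$ measures how many traps have depth of order $r_n$. When $0<\alpha<1$, Lemma 2.1 gives $v_n\sim\pi^{-1}\sin(\pi\alpha)K_n^{-1/2}$.

For $0<a<1$ let
$$\mathcal A_a(t,s)=\mathrm{Asl}_a\Big(\frac t{t+s}\Big)=\frac{\sin\pi a}{\pi}\int_0^t\frac{u^{a-1}}{(t+s-u)^a}\,du .$$
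Put $\mathcal A_0=1$, and $\mathcal A_a=0$ for $a\ge1$.

### 1.2. Fluctuations of the time-time correlation $\mathcal C_n$.

Let $\nu(dy)=y^{-1-\alpha}dy$ on $(0,\infty)$, and $\bar\alpha=\min(\alpha,1)$. Define
$$\mathcal D_y(t,s)=e^{-(t+s)/y}+\int_0^ty^{-1}e^{-u/y}\mathcal A_\alpha(t-u,s)\,du,$$
$$\Psi_{t,s}(y)=\frac1{\Gamma(\bar\alpha)}\int_0^t(t-u)^{\bar\alpha-1}(\mathcal D_y-\mathcal A_\alpha)(u,s)\,du .$$
For $\alpha=0$ the second formula is read as $\Psi_{t,s}(y)=\mathcal D_y(t,s)-1$. By continuity, $\mathcal D_0=\mathcal A_\alpha$ and $\mathcal D_\infty=1$. Let $Z$ be the centered Gaussian field with covariance
$$\mathbb E\,Z(t,s)Z(t',s')=\int\Psi_{t,s}\Psi_{t',s'}\,d\nu .$$
Its variance $\Sigma^2(t,s)$ is finite and positive (see Section 2).

**Theorem 1.2** [Gaussian fluctuations]. *For every $\beta>0$ and every short or intermediate scale, $\mathbb E\mathcal C_n(t,s)\to\mathcal A_\alpha(t,s)$ and*
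$$v_n^{-1}(\mathcal C_n-\mathbb E\mathcal C_n)\Rightarrow Z$$
*in the sense of finite-dimensional distributions. The first absolute moments converge as well.*

To describe the bias, let $\psi=\Gamma'/\Gamma$ and set
$$\mathcal B_a(t,s)=-\frac{\sin\pi a}\pi\Big[\frac{t^as^{1-a}}{t+s}+\frac1{2\beta^2}\int_0^t\frac{u^{a-1}\,\omega(u)}{(t+s-u)^a}\,du\Big],$$
$$\omega(u)=\big(\log(t+s-u)-\psi(a)\big)^2-\big(\log u-\psi(a)+\pi\cot\pi a\big)^2+2\psi'(a)-\frac{\pi^2}{\sin^2\pi a}.$$

**Theorem 1.3** [Rate of convergence]. *Let $r_n$ be an intermediate scale with $0<\alpha<1$.*

*(i) $\mathbb E\mathcal C_n(t,s)=\mathcal A_{\alpha_n}(t,s)+n^{-1}\mathcal B_{\alpha_n}(t,s)+O(n^{-2}+K_n^{-1})$.*

*(ii) If $K_n/\log n\to\infty$ then, almost surely and for both signs,*
$$\limsup_{n\to\infty}\ \pm\frac{\mathcal C_n(t,s)-\mathbb E\mathcal C_n(t,s)}{v_n\sqrt{2\log n}}\le\Sigma(t,s).$$
*Equality holds if the landscapes are independent.*

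Theorems 1.2 and 1.3(i) give the optimal rate in the arcsine law:
$$\mathbb E|\mathcal C_n(t,s)-\mathcal A_{\alpha_n}(t,s)|\asymp\frac1n+\sqrt{\frac{b_n}{2^n}}\qquad\text{whenever }\mathcal B_\alpha(t,s)\ne0 .$$
For each ratio $s/t$, this proviso excludes exactly one value of $t$. Indeed, $\mathcal B_a(\lambda t,\lambda s)=\mathcal B_a(t,s)+\beta^{-2}\log\lambda\,\partial_a\mathcal A_a(t,s)$, and $\partial_a\mathcal A_a<0$.

We turn to large deviations. Set $\theta_z(y)=zy/(1+zy)$ and $f_s(y)=e^{-s/y}$. For a function $\varrho\ge0$ with $0<\int\theta_1\varrho\,d\nu<\infty$, let $\mathcal C^\varrho(\cdot,s)$ be the continuous function with Laplace transform $\int\theta_zf_s\varrho\,d\nu\big/\big(z\int\theta_z\varrho\,d\nu\big)$. For $u\in[0,1]$ put
$$\mathcal J(u)=\inf\{\mathrm{Ent}(\varrho):\mathcal C^\varrho(t,s)=u\},\qquad \mathrm{Ent}(\varrho)=\int(\varrho\log\varrho-\varrho+1)\,d\nu .$$
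Finally, let $\lambda_*=\inf\{\lambda>0:\sum_ne^{-\lambda K_n}<\infty\}\in[0,\infty]$.

**Theorem 1.4** [Large deviations and the last scales]. *Assume that $0<\alpha<1$.*

*(i) On intermediate scales, $\mathcal C_n(t,s)$ satisfies a large deviation principle with speed $K_n$ and good rate function $\mathcal J$. This function vanishes only at $\mathcal A_\alpha(t,s)$. For $\lambda>0$, the set $\{\mathcal J\le\lambda\}$ is a compact interval with $\mathcal A_\alpha(t,s)$ in its interior.*

*(ii) On intermediate scales, the limit points of $\mathcal C_n(t,s)$ almost surely lie in $\{\mathcal J\le\lambda_*\}$. If the landscapes are independent, they almost surely fill this set. Thus the arcsine law holds almost surely for every coupling of the landscapes if and only if*
$$\sum_n\exp(-\lambda2^n/b_n)<\infty\quad\text{for all }\lambda>0.\tag{1.1}$$

*(iii) On extreme scales, $\mathcal C_n(t,s)$ converges in law to a variable $\mathcal C^{ext}(t,s)$. If the landscapes are independent, its limit points almost surely fill $[0,1]$. With $K=\lim K_n$, for every $\rho>0$,*
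$$\frac{\pi\sqrt K}{\sin\pi\alpha}\,t^{-\alpha/2}\big(\mathcal C^{ext}(t,\rho t)-\mathcal A_\alpha(1,\rho)\big)\Rightarrow Z(1,\rho),\qquad t\to0 .$$

Let us compare these statements with earlier work. Aging in the REM was first proved on extreme scales in [BBG], and then on part of the intermediate scales in [BC, CG]. The convergence $\mathcal C_n\to\mathcal A_\alpha$ on all intermediate scales with $\alpha\le1$ is the main result of [G]. That theorem also covers short scales with $\log r_n\ge4\beta\sqrt{n\log n}$, and the limit $t\to0$ on extreme scales. The later paper [GH] adds the phase $\alpha>1$, the overlap correlation, and the limit of $\sqrt n\,\mathcal C_n$ in a window of the line $\alpha=1$. Short scales under a nonlinear rescaling are studied in [Gu].

All these results concern the leading order. We know of no earlier limit theorem for the error. For the related Metropolis dynamics, finite-size effects are found numerically to be large [DCB].

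Almost sure convergence is stated in [G] when $b_n\log n/2^n\to0$, and in [GH] when $\sum b_n/2^n<\infty$. If $2^n/b_n$ is nondecreasing, (1.1) is equivalent to the first of these conditions, which is therefore sharp for such scales. For $b_n=2^n/\log n$ and independent landscapes, the limit points of $\mathcal C_n(t,s)$ fill a nontrivial interval.

### 1.3. General initial distributions.

**Theorem 1.5.** *(i) For every $\beta>0$ and every short or intermediate scale,*
$$\max_{x\in\mathcal V_n}\big|\mathcal C_{n,x}(t,s)-\mathcal D_{\gamma(x)}(t,s)\big|\to0$$
*in probability. The convergence is almost sure if $\alpha\notin(0,1)$ or if (1.1) holds.*

*(ii) Let $r_n$ be an intermediate scale with $0<\alpha<1$. If $\varepsilon>1/3$, then $v_n^{-1}(\mathcal C_{n,\mu_n}-\mathbb E\mathcal C_n)\Rightarrow Z$ for all deterministic $\mu_n$. If $\varepsilon<1/3$, this fails for point masses: for a deterministic vertex $x$, with probability tending to one,*
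$$n^{-3}\le b_n\,|\mathcal C_{n,x}(t,s)-\mathbb E\mathcal C_n(t,s)|\le n^3 .$$

By (i), the limit $\mathcal A_\alpha$ holds for all initial distributions, even those chosen with knowledge of the landscape, such that $\mu_n(\gamma>\delta)\to0$ for every $\delta>0$. We do not treat the borderline $\varepsilon=1/3$ in (ii).

### 1.4. Key tools and strategy.

For $\varepsilon<1$ the fluctuations are exponentially small, while the geometry of the cube already affects $\mathcal C_n$ at order $1/n$. Convergence of the clock process is too coarse to see them. We use instead a contour integral of the resolvent, as Bovier and Faggionato [BF] did on the complete graph. On the cube the resolvent is not explicit, and we study it by removing one trap at a time. A cavity method of this kind appears in the physics literature on trap models [MKS].

The main estimate is Proposition 3.2. It bounds the resolvent pointwise, in every landscape, on a sector that enters the left half-plane. Its proof borrows Stein's idea of obtaining sectorial bounds by complex interpolation. The estimate lets us approximate $\mathcal C_n-\mathbb E\mathcal C_n$ by a sum of independent variables, in the classical manner of Hájek and Efron–Stein.

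Sections 2 and 3 deal with the landscape and the jump chain, and Section 4 contains the cavity estimates. Theorems 1.2 and 1.3 are proved in Section 5, Theorem 1.4 in Section 6, and Theorem 1.5 in Section 7.

We always take $n$ large. The constants $c,C>0$ do not depend on $n$, $z$, the vertices or the landscape. The norm of $L^p(\mathbb P)$ is written $\|\cdot\|_p$.

## 2. Properties of the landscape.

Since $\log\gamma(x)$ is Gaussian with mean $-\alpha_n\sigma^2$ and variance $\sigma^2$,
$$\mathbb E\varphi(\gamma(x))=d_n\int_0^\infty\varphi(y)\,y^{-1-\alpha_n}e^{-(\log y)^2/2\sigma^2}dy.\tag{2.1}$$
We abbreviate the left side to $\mathbb E\varphi$, and we identify $\varphi$ with the vector $x\mapsto\varphi(\gamma(x))$.

Let $\mathbb S=\{z\ne0:|\arg z|\le5\pi/8\}$. For $z\in\mathbb S$ and any positive measure $m$ that integrates $\theta_1$,
$$|\theta_z|\le C\theta_{|z|},\qquad\Big|\int\theta_z\,dm\Big|\ge c\int\theta_{|z|}\,dm.\tag{2.2}$$
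The second bound holds because $|\theta_z|\ge\theta_{|z|}$ and $\arg\theta_z(y)$ lies between $0$ and $\arg z$. Also, $\theta_1\le\theta_{|z|}\le\min(1,|z|\theta_1)$ if $|z|\ge1$.

Set $\phi_f(z)=\mathbb E[\theta_zf]$. Let $f_*=f_s$ if $\alpha>0$, and $f_*=f_s-1$ if $\alpha=0$.

**Lemma 2.1.** *The following holds on all scales of Definition 1.1.*

*(i) $d_n^{-1}\mathbb E\varphi\to\int\varphi\,d\nu$ whenever $|\varphi|\le C\theta_1|f_*|$. If $0<\alpha<1$, it suffices that $|\varphi|\le C\theta_1$.*

*(ii) The ratio $\ell_n/d_n$ tends to $\pi/\sin\pi\alpha$ if $0<\alpha<1$, and to infinity otherwise. In all cases $\phi_1(z)/\ell_n\to z^{\bar\alpha}$ for $z\in\mathbb S$.*

*(iii) There is $\delta_0\in(0,1/2]$ such that $\ell_n\le Cn^{1/4}d_n^{\delta_0}$. In particular, $\ell_n\le e^{-cn}$ if $\alpha>0$.*

*(iv) If $\alpha\ge1$, then $N\ell_n\ge c\sqrt n$.*

**Proof.** Assertion (i) and the first part of (ii) follow from (2.1), by dominated convergence and Fatou's lemma. For $0<\alpha<1$ we have $\int\theta_z\,d\nu=\pi z^\alpha/\sin\pi\alpha$, which gives the second part of (ii). For $\alpha=0$, use $|\theta_z-\theta_1|\le C_zy/(1+y)^2$, whose expectation is $O(d_n)=o(\ell_n)$. For $\alpha\ge1$, use $|\theta_z-z\theta_1|\le C_z\theta_1^2$ together with $\mathbb E\theta_1^2\le\delta\ell_n+C_\delta d_n$, valid for every $\delta>0$.

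For (iii), let $a=\min(\alpha_n,1)$ and choose $\delta_0$ with $\delta_0\alpha_n^2\le a^2$ for all $n$. Since $\theta_1(y)\le y^a$,
$$\ell_n\le e^{\sigma^2(a^2/2-a\alpha_n)}\le e^{-a^2\sigma^2/2}\le(\sigma\sqrt{2\pi}\,d_n)^{\delta_0}.$$

For (iv), suppose first that $\alpha_n\ge1-1/\sigma$. Restricting (2.1) to $[e^{-\sigma},1]$ gives $N\ell_n\ge c\sigma K_n\geq c\sigma$. Suppose next that $\alpha_n<1-1/\sigma$. Since $\alpha\ge1$ forces $N\ge e^{\sigma^2/2}$, we get $N\ell_n\ge cK_n\ge c\sigma^{-1}e^{\sigma/2}$. ∎

Let $\mathcal L$ be the boundary of $\mathbb S\cap\{|z|\ge1\}$, oriented upwards, and put
$$\mathcal I_t[F]=\frac1{2\pi i}\int_{\mathcal L}e^{zt}F(z)\frac{dz}z .$$
On $\mathcal L$ we have $|e^{zt}|\le Ce^{-c|z|}$. We use the standard inversion formula: if $F$ is analytic near $\mathbb S$ and $|F(z)|\le C(1+|z|^{-1})$ on $\mathbb S$, then $t\mapsto\mathcal I_t[F]$ is the continuous function on $(0,\infty)$ with Laplace transform $F(z)/z$.

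For $0<a<1$ let $\Lambda_f(a,z)=\int_0^\infty\theta_zf\,y^{-1-a}dy$. Then $\Lambda_1(a,z)=\pi z^a/\sin\pi a$, and $\Lambda_{f_s}(a,z)/z$ is the Laplace transform of $\Gamma(a)(t+s)^{-a}$. Hence
$$\mathcal A_{a,a'}(t,s):=\mathcal I_t\Big[\frac{\Lambda_{f_s}(a,\cdot)}{\Lambda_1(a',\cdot)}\Big]=\frac{\sin\pi a'}{\pi}\frac{\Gamma(a)}{\Gamma(a')}\int_0^t\frac{u^{a'-1}}{(t+s-u)^a}\,du,\tag{2.3}$$
and $\mathcal A_{a,a}=\mathcal A_a$. Let $F_*=\Lambda_{f_s}(\alpha,\cdot)/\Lambda_1(\alpha,\cdot)$ if $0<\alpha<1$, and $F_*=0$ otherwise. Taking Laplace transforms in the definitions of Subsection 1.2 gives
$$(\mathcal D_y-\mathcal A_\alpha)(t,s)=\mathcal I_t\big[\theta_z(y)(f_*(y)-F_*)\big],\qquad\Psi_{t,s}(y)=\mathcal I_t\big[z^{-\bar\alpha}\theta_z(y)(f_*(y)-F_*)\big].\tag{2.4}$$
So $\Psi_{t,s}$ is bounded, continuous, and satisfies the hypothesis of Lemma 2.1(i). By its definition it is positive for large $y$ if $\alpha>0$, and negative if $\alpha=0$. Therefore $0<\Sigma(t,s)<\infty$.

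We also use Chernoff's bounds. If $S$ is a sum of independent variables with values in $[0,a]$, then
$$\mathbb P(S\ge u)\le(e\,\mathbb ES/u)^{u/a},\qquad\mathbb P(S\le\mathbb ES/2)\le e^{-\mathbb ES/8a}.\tag{2.5}$$

## 3. The jump chain: resolvent estimates.

Let $P$ be the transition matrix of $J_n$, let $\Pi$ be the matrix with all entries $1/N$, and write $\langle w\rangle=N^{-1}\sum_xw(x)$. Set
$$Q=P-\Pi,\qquad A=I-Q,\qquad B=A^{-1}-I=QA^{-1},\qquad g_n=A^{-1}(x,x).$$
The matrix $A$ is symmetric, $A1=1$, and its spectrum lies in $[2/n,2]$. We recall that $P^{2j}(x,y)\le P^{2j}(x,x)\le C_jn^{-j}$. Let $p_u=e^{-u(I-P)}$ and $k=\int_0^{n^2}Pp_u\,du$.

**Lemma 3.1.** *(i) $g_n=1+n^{-1}+O(n^{-2})$.*

*(ii) $\sum_yk(x,y)^{4/3}\le Cn^{-1/3}$ and $|B(x,y)-k(x,y)|\le2n^2/N$.*

*(iii) $|B(x,y)|\le C/n$ and $\sum_y|B(x,y)|\le3n^2$.*

**Proof.** For (i), write $A^{-1}=I+Q+\dots+Q^5+Q^6A^{-1}$. Here $Q^j=P^j-\Pi$, and $0\le Q^6A^{-1}\le nQ^6$ as quadratic forms. Since $P^2(x,x)=1/n$ and odd powers of $P$ vanish on the diagonal, (i) follows.

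Next,
$$p_u(x,y)=\Big(\frac{1+e^{-2u/n}}2\Big)^n\tanh(u/n)^{\mathrm{dist}(x,y)} .$$
At most one neighbour of $x$ equals $y$, so $Pp_u(x,y)\le n^{-1}(1+u)e^{-c\min(u,n)}$. In particular $k\le C/n$. The $\ell^{4/3}$ norm of a probability vector is at most the fourth root of its maximum. By Minkowski's inequality, the $\ell^{4/3}$ norm of $k(x,\cdot)$ is thus at most $Cn^{-1/4}$.

Finally, $B=\int_0^\infty(Pp_u-\Pi)\,du$, and $|p_u(x,y)-1/N|\le2ne^{-2u/n}/N$ for $u\ge n^2$. This proves (ii), and (iii) follows. ∎

By Lemma 3.1(iii) and (2.5), the quantities $\Delta_r(x)=\sum_y|B(x,y)|\,\theta_r(\gamma(y))$, $r\ge1$, satisfy
$$\mathbb P\big(\max_x\Delta_r(x)\ge\delta\big)\le N\,(3en^2r\ell_n/\delta)^{c\delta n}.\tag{3.1}$$

Now let $\gamma:\mathcal V_n\to[0,\infty)$ be arbitrary. View it as a diagonal matrix, and set $R=R_z=(A+z\gamma)^{-1}$. Diagonalize $A^{-1/2}\gamma A^{-1/2}=\sum_j\lambda_je_je_j^T$, with $\lambda_j\ge0$. Then
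$$R=\sum_j\frac{(A^{-1/2}e_j)(A^{-1/2}e_j)^T}{1+z\lambda_j},\qquad T:=A-ARA=\sum_j\theta_z(\lambda_j)(A^{1/2}e_j)(A^{1/2}e_j)^T.\tag{3.2}$$
For $|\arg z|\le7\pi/8$ it follows that $|R(x,y)|\le Cg_n\le C$. The operator norms of $R$ and $T$ on $\ell^2$ are at most $Cn$ and $C$ respectively.

**Proposition 3.2.** *There is a symmetric kernel $\kappa$, not depending on $\gamma$ or $z$, such that for all $\gamma\ge0$ and $z\in\mathbb S$,*
$$|(QR_z)(x,y)|\le\kappa(x,y),\qquad\sum_y\kappa(x,y)^2\le Cn^{-1/3}.$$

**Proof.** First let $\mathrm{Re}\,z\ge0$, and put $M_z=I-P+z\gamma$. The Feynman–Kac formula gives $|e^{-uM_z}(x,y)|\le p_u(x,y)$. If $w=R\varphi$, then $M_zw=\varphi-\langle w\rangle$. Therefore
$$w=\int_0^{n^2}e^{-uM_z}(\varphi-\langle w\rangle)\,du+e^{-n^2M_z}w .$$
Since $p_{n^2}\le2/N$, we obtain the pointwise bound
$$|w|\le\int_0^{n^2}p_u|\varphi|\,du+(n^2+2)\langle|w|\rangle.\tag{3.3}$$
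The $\ell^2$ bound on $R$ gives $\langle|w|\rangle\le Cn\max|\varphi|$. So (3.3) shows that the absolute row sums of $R$ are at most $Cn^3$. As $R$ is symmetric, so are its absolute column sums. For $\varphi=\delta_y$ this means that $\langle|w|\rangle\le Cn^3/N$. A second use of (3.3) yields
$$|(QR_z)(x,y)|\le\bar k(x,y):=k(x,y)+Cn^5/N,\qquad\mathrm{Re}\,z\ge0 .$$

The function $\zeta\mapsto(QR_{e^\zeta})(x,y)$ is analytic and bounded by $C$ on the strip $\pi/2\le\mathrm{Im}\,\zeta\le7\pi/8$. On the lower edge it is bounded by $\bar k(x,y)\le1$. By the three lines theorem, it is bounded by $C\bar k(x,y)^{2/3}$ for $\mathrm{Im}\,\zeta\le5\pi/8$. The same argument applies in the conjugate strip. Take $\kappa=C\bar k^{2/3}$ and use Lemma 3.1(ii). ∎

## 4. Preparations: removing one trap.

Let $f$ be a function of the depth with $|f|\le1$, and let $z\in\mathbb S$. Set
$$h_f=R(z\gamma f),\qquad q_f=Ah_f=Tf,\qquad\Phi_f(z)=\langle h_f\rangle=\langle q_f\rangle=\langle fq_1\rangle .$$
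The last equality uses the symmetry of $T$. We have $q_f=z\gamma(f-h_f)$, $h_f=q_f+Qh_f$ and $(A+z\gamma)1=1+z\gamma$. Hence
$$q_f=\theta_z\,(f-Qh_f),\qquad Qh_f=Bq_f,\qquad R1=1-h_1.\tag{4.1}$$
By (3.2), $\Phi_1(z)$ is the integral of $\theta_z$ against a positive measure. So (2.2) gives
$$|\Phi_1(z)|\ge c\,\Phi_1(1),\qquad|\mathbb E\Phi_1(z)|\ge c\,\mathbb E\Phi_1(1),\qquad z\in\mathcal L.\tag{4.2}$$

The process $X_n(r_n\,\cdot)$ has generator $L=\gamma^{-1}(P-I)$, whose spectrum lies in $(-\infty,0]$. By the Markov property,
$$\mathcal C_{n,x}(t,s)=(e^{tL}f_s)(x)=\mathcal I_t[V_z(x)],\qquad V_z=z(z-L)^{-1}f_s .$$
The vector $V_z$ solves $(A+z\gamma)V_z=z\gamma f_s+\langle V_z\rangle$. Thus $V_z=h_{f_s}+\langle V_z\rangle(1-h_1)$. Averaging gives $\langle V_z\rangle=\Phi_{f_s}/\Phi_1$, and so
$$\mathcal C_n(t,s)=\mathcal I_t\Big[\frac{\Phi_{f_s}}{\Phi_1}\Big],\qquad(\mathcal C_{n,x}-\mathcal C_n)(t,s)=\mathcal I_t\Big[h_{f_s}(x)-\frac{\Phi_{f_s}}{\Phi_1}h_1(x)\Big].\tag{4.3}$$

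A superscript $x$ will mean that $\gamma(x)$ has been replaced by $0$. Put
$$\eta_f(x)=(Qh_f^x)(x)=h_f^x(x),\qquad\xi(x)=(QR^x)(x,x).$$
These variables do not depend on $\gamma(x)$, and $|\xi(x)|\le Cn^{-1/6}$ by Proposition 3.2. Since $(A+z\gamma^x)h_f=z\gamma^xf+q_f(x)\delta_x$,
$$h_f=h_f^x+q_f(x)R^x\delta_x.\tag{4.4}$$
In particular $Qh_f=\eta_f+\xi q_f$. Inserting this in (4.1), and summing (4.4) over the vertices, we get
$$q_f=\frac{\theta_z\,(f-\eta_f)}{1+\xi\theta_z},\qquad N(\Phi_f-\Phi_f^x)=q_f(x)\,(1-\eta_1(x)).\tag{4.5}$$

We use the following inequality. If $G$ is a function of the landscape and each $G^y$ does not depend on $\gamma(y)$, then for $p\ge2$,
$$\|G-\mathbb EG\|_p^2\le C_p\sum_y\|G-G^y\|_p^2.\tag{4.6}$$
Indeed, when the depths are revealed one by one, the martingale increment at $y$ has norm at most $2\|G-G^y\|_p$. The inequalities of Burkholder and Minkowski then give (4.6).

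**Lemma 4.1.** *For each fixed $p\ge2$, uniformly in $z\in\mathbb S$,*
$$\|q_f(x)\|_p\le2\|\theta_zf\|_p,\qquad\|Qh_f(x)\|_p+\|\eta_f(x)\|_p\le C_pn^{-1/6}\|\theta_zf\|_p .$$

**Proof.** By translation invariance, neither $\mathbb Eh_f(y)$ nor $a=\|q_f(y)\|_p$ depends on $y$. The number $a$ is finite because $T$ is bounded. Since $Q1=0$, the variable $Qh_f(x)$ is centered. By (4.4) and Proposition 3.2,
$$|Qh_f(x)-Qh_f^y(x)|\le\kappa(x,y)|q_f(y)| .$$
So (4.6) gives $\|Qh_f(x)\|_p\le C_pn^{-1/6}a$. By (4.1), $a\le\|\theta_zf\|_p+C_pn^{-1/6}a$, whence $a\le2\|\theta_zf\|_p$ for large $n$. Finally, $\eta_f=Qh_f-\xi q_f$. ∎

Let $\Phi_f^0=\langle\theta_zf\rangle$, which is an average of independent variables. Let $\Theta_z=\theta_z/(1+(g_n-1)\theta_z)=g_n^{-1}\theta_{g_nz}$.

**Proposition 4.2.** *For $z\in\mathcal L$ and $|f|\le1$:*

*(i) $|\mathbb E\Phi_f-\phi_f|\le Cn^{-1/6}\,\mathbb E|\theta_zf|$;*

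*(ii) $N\,\mathrm{Var}(\Phi_1-\Phi_1^0)\le Cn^{-1/3}|z|\ell_n$ and $N\,\mathrm{Var}(\Phi_{f_*}-\Phi_{f_*}^0)\le Cn^{-1/12}|z|^2d_n$;*

*(iii) $\mathbb E|(q_f-\Theta_zf)(x)|\le C|z|^2\ell_n^{3/2}$.*

**Proof.** (i) We have $\mathbb E\Phi_f=\mathbb E[(fq_1)(x)]$, and (4.5) gives $|q_1-\theta_z|\le C|\theta_z|(n^{-1/6}+|\eta_1|)$. Now use the independence of $\eta_1(x)$ and $\gamma(x)$, and Lemma 4.1.

(ii) Let $G=\Phi_f-\Phi_f^0$. By (4.5), with all terms on the right evaluated at $x$,
$$N|G-G^x|\le C|\theta_zf|\,(n^{-1/6}+|\eta_1|)+C|\theta_z|\,|\eta_f|\,(1+|\eta_1|).\tag{4.7}$$
Fix $p>2$. Hölder's inequality and Lemma 4.1 give $\|\eta_f(1+|\eta_1|)\|_2\le C_pn^{-1/6}\|\theta_zf\|_p$. By independence and (4.6),
$$N\,\mathrm{Var}\,G\le C_pn^{-1/3}\big(\|\theta_zf\|_2^2+\|\theta_z\|_2^2\|\theta_zf\|_p^2\big).$$
Since $\|\theta_z\|_2^2\le C|z|\ell_n$, this settles the case $f=1$. For $f=f_*$, Lemma 2.1(i) gives $\|\theta_zf_*\|_r^r\le C_r|z|d_n$ for every $r\ge1$. Choose $2/p=1-\delta_0$. Then $\ell_nd_n^{2/p}\le Cn^{1/4}d_n$ by Lemma 2.1(iii), and the claim follows.

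(iii) The resolvent identity gives $QR^x=B-Bz\gamma^xR^x$. Also $(1+z\gamma^x)R^x=I+QR^x$, so that
$$z\gamma(y)R^x(y,x)=\theta_z(\gamma(y))\,(QR^x)(y,x),\qquad y\ne x .$$
Proposition 3.2 with $\gamma=0$ shows that $|B|\le\kappa$. Hence
$$|\xi(x)-(g_n-1)|\le\sum_y\kappa(x,y)^2|\theta_z(\gamma(y))|,$$
which has mean at most $C|z|\ell_n$. By (4.5), $|q_f-\Theta_zf|\le C|\theta_z|(|\eta_f|+|\xi-g_n+1|)$. We conclude by independence and the bound $\|\eta_f\|_2\le C(|z|\ell_n)^{1/2}$. ∎

## 5. Intermediate and short scales.

In this section $K_n\to\infty$. A tilde denotes subtraction of the mean.

### 5.1. Proof of Theorem 1.2.

For $z\in\mathcal L$ put
$$\bar F=\frac{\mathbb E\Phi_{f_*}}{\mathbb E\Phi_1},\qquad Y=\frac{\tilde\Phi_{f_*}-\bar F\,\tilde\Phi_1}{\mathbb E\Phi_1},\qquad Y^0=\frac{\tilde\Phi_{f_*}^0-F_*\tilde\Phi_1^0}{z^{\bar\alpha}\ell_n}.$$
Then
$$\frac{\Phi_{f_*}}{\Phi_1}-\bar F=Y\frac{\mathbb E\Phi_1}{\Phi_1}=Y-Y\frac{\tilde\Phi_1}{\Phi_1}.\tag{5.1}$$
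Lemma 2.1, Proposition 4.2 and (4.2) give
$$|\mathbb E\Phi_1|\ge c\ell_n,\qquad|\bar F|\le C|z|\frac{d_n}{\ell_n},\qquad\|\tilde\Phi_1\|_2\le C|z|\sqrt{\ell_n/N},\qquad\|Y\|_2+\|Y^0\|_2\le C|z|^2v_n .$$
For each fixed $z$ they also give $\mathbb E\Phi_1/\ell_n\to z^{\bar\alpha}$, $\bar F\to F_*$, and
$$\|Y-Y^0\|_2=o(v_n).\tag{5.2}$$
When $\alpha\notin(0,1)$, the last claim uses $\|\bar F\tilde\Phi_1\|_2/\ell_n\le C|z|^2v_n\sqrt{d_n/\ell_n}=o(v_n)$.

Let $\bar{\mathcal C}_n=\mathcal I_t[\mathbb E\Phi_{f_s}/\mathbb E\Phi_1]$. It tends to $\mathcal A_\alpha(t,s)$ by dominated convergence. Let $\Omega_n=\{\Phi_1(1)\ge\ell_n/2\}$. By Chebyshev's inequality, $\mathbb P(\Omega_n^c)\le C/(N\ell_n)$.

On $\Omega_n$ we have $|\Phi_1|\ge c\ell_n$ along all of $\mathcal L$. The last term of (5.1), restricted to $\Omega_n$, therefore has $L^1$ norm at most $C|z|^3v_n(N\ell_n)^{-1/2}$. On $\Omega_n^c$ we use that $\mathcal C_n$ and $\bar{\mathcal C}_n$ are bounded, and we apply the Cauchy–Schwarz inequality to $\mathcal I_t[Y]$. Since $v_n\le C(N\ell_n)^{-1/2}$, (4.3) and (5.1) yield
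$$\mathbb E\big|\mathcal C_n(t,s)-\bar{\mathcal C}_n-\mathcal I_t[Y]\big|\le\frac C{N\ell_n}=\frac{Cv_n}{\sqrt{K_n}}.\tag{5.3}$$
As $Y$ is centered, the same bound holds for $|\mathbb E\mathcal C_n(t,s)-\bar{\mathcal C}_n|$.

By (2.4), $\mathcal I_t[Y^0]=v_nZ_n(t,s)$, where
$$Z_n(t,s)=K_n^{-1/2}\sum_x\big(\Psi_{t,s}(\gamma(x))-\mathbb E\Psi_{t,s}\big).$$
From (5.2), (5.3) and dominated convergence on $\mathcal L$,
$$\mathbb E\big|v_n^{-1}(\mathcal C_n-\mathbb E\mathcal C_n)(t,s)-Z_n(t,s)\big|\to0 .$$
The summands of $Z_n$ are independent and $O(K_n^{-1/2})$. Its covariances converge to those of $Z$, by Lemma 2.1(i) and $d_n\to0$. Lindeberg's theorem gives $Z_n\Rightarrow Z$. Since $Z_n(t,s)$ is bounded in $L^2$, the first absolute moments converge too. ∎

### 5.2. Proof of Theorem 1.3(i).

By Proposition 4.2(iii), $\mathbb E\Phi_f(z)=g_n^{-1}\phi_f(g_nz)+O(|z|^2\ell_n^{3/2})$. By (2.2), the ratio $\phi_{f_s}/\phi_1$ is bounded on $\mathbb S$. So (5.3) and a change of variable give
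$$\mathbb E\mathcal C_n(t,s)=\mathcal I_{t/g_n}[\phi_{f_s}/\phi_1]+O(\ell_n^{1/2}+K_n^{-1}),\tag{5.4}$$
and $\ell_n$ is exponentially small.

Apply $|e^{-u}-1+u|\le u^2/2$ to the Gaussian factor in (2.1). With primes denoting derivatives in $a$ at $a=\alpha_n$,
$$\phi_f/d_n=\Lambda_f-\Lambda_f''/2\sigma^2+O(|z|n^{-2}).$$
Both $|\Lambda_1|$ and $|\phi_1|/d_n$ are bounded below on $\mathcal L$. Hence
$$\frac{\phi_{f_s}}{\phi_1}=\frac{\Lambda_{f_s}}{\Lambda_1}-\frac1{2\sigma^2}\Big(\frac{\Lambda_{f_s}''}{\Lambda_1}-\frac{\Lambda_{f_s}\Lambda_1''}{\Lambda_1^2}\Big)+O(|z|^3n^{-2}).$$
Since $(\log\Lambda_1)''=\pi^2/\sin^2\pi a$, we have $\Lambda_1''/\Lambda_1^2=(1/\Lambda_1)''+2\pi^2/(\Lambda_1\sin^2\pi a)$. Thus $\mathcal I_t$ maps the large bracket to
$$\Big(\partial_a^2-\partial_{a'}^2-\frac{2\pi^2}{\sin^2\pi a}\Big)\mathcal A_{a,a'}(t,s)\Big|_{a'=a}=\frac{\sin\pi a}\pi\int_0^t\frac{u^{a-1}\omega(u)}{(t+s-u)^a}\,du,$$
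as one sees by differentiating (2.3).

It remains to replace $t/g_n$ by $t$ in (5.4). By Lemma 3.1(i), this produces the term
$$-\frac tn\,\partial_t\mathcal A_a(t,s)=-\frac1n\frac{\sin\pi a}\pi\frac{t^as^{1-a}}{t+s}$$
and an error $O(n^{-2})$. ∎

### 5.3. Proof of Theorem 1.3(ii).

We repeat Subsection 5.1 with moments of order $p=\lceil\log n\rceil$. In place of (4.6) we use the following consequence of [BBLM, Theorem 2]. Let $G_x'$ be obtained from $G$ by resampling $\gamma(x)$, and let $\mathbb E'$ average over the new variable. Then, with a universal constant,
$$\|G-\mathbb EG\|_r\le C\sqrt r\,\Big\|\Big(\sum_x\mathbb E'|G-G_x'|^2\Big)^{1/2}\Big\|_r,\qquad r\ge2.\tag{5.5}$$

Let $f\in\{1,f_s\}$, and let $\eta^*$ be the maximum over $\mathcal V_n$ of $n^{-1/6}+|\eta_1|+|\eta_f|+|\eta_1\eta_f|$. Since $\eta_f(x)=(BT^xf)(x)$, the $\ell^2$ bounds on $T^x$ and on the rows of $B$ show that always $\eta^*\le CN$.

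By (3.1), $\max\Delta_{n^2}\le n^{-1/2}$ outside an event of probability $e^{-cn^{3/2}}$. When this bound holds and $|z|\le n^2$, (4.1) gives
$$\max|Bq_f^x|\le Cn^{-1/2}(1+\max|Bq_f^x|)$$
for every $x$, so that $\eta^*\le Cn^{-1/6}$. For $|z|>n^2$ we use the bound $CN$. Altogether,
$$\|\eta^*\|_{4p}\le Cn^{-1/6}e^{\sqrt{|z|}},\qquad z\in\mathcal L .$$

Let $S_n=\sum_x\theta_1(\gamma(x))$. Since $\mathbb Ee^{S_n}\le e^{CK_n}$ and $p\le K_n$, we have $\|S_n\|_{2p}\le CK_n$. For $G=\Phi_f-\Phi_f^0$, (4.7) bounds the sum in (5.5) by $CN^{-2}|z|(\eta^*)^2(S_n+N\ell_n)$. For $G=\Phi_f^0$ the same bound holds without $\eta^*$. Therefore
$$N\|\tilde\Phi_f-\tilde\Phi_f^0\|_{2p}\le Cn^{-1/6}e^{2\sqrt{|z|}}\sqrt{pK_n},\qquad N\|\tilde\Phi_f^0\|_{2p}\le C|z|\sqrt{pK_n}.$$
It follows that $Y$, $Y^0$ and $\tilde\Phi_1/\ell_n$ have $L^{2p}$ norms at most $e^{C\sqrt{|z|}}\sqrt p\,v_n$. It also follows that $\|Y-Y^0\|_p=o(\sqrt p\,v_n)$ for each $z$. Since $\sqrt p\,v_n\to0$, (5.1) gives
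$$\big\|\mathbf 1_{\Omega_n}(\mathcal C_n-\bar{\mathcal C}_n-v_nZ_n)\big\|_p=o(\sqrt p\,v_n),\qquad\mathbb P(\Omega_n^c)\le(C\sqrt p\,v_n)^p .$$
Any sequence of the form $(o(1))^p$ is summable. By Markov's inequality, the Borel–Cantelli lemma and (5.3), almost surely
$$(\mathcal C_n-\mathbb E\mathcal C_n)(t,s)=v_n\big(Z_n(t,s)+o(\sqrt{\log n})\big).$$

The summands of $\sqrt{\log n}\,Z_n$ tend to zero uniformly. Hence $(\log n)^{-1}\log\mathbb Ee^{\lambda\sqrt{\log n}Z_n}\to\lambda^2\Sigma^2/2$ for all real $\lambda$. The Gärtner–Ellis theorem gives
$$\mathbb P\big(\pm Z_n>a\sqrt{2\log n}\big)=n^{-a^2/\Sigma^2+o(1)},\qquad a>0 .$$
The two Borel–Cantelli lemmas complete the proof. ∎

## 6. Large deviations and extreme scales.

### 6.1. Comparison with the empirical measure of depths.

We first record two facts that hold on all scales. For $z\in[1,2]$ we have $0\le V_z\le1$ and
$$V_z=\theta_zf_s+(1-\theta_z)PV_z,\qquad PV_z=\langle V_z\rangle+QV_z.\tag{6.1}$$
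So $(I-P)V_z=\theta_z(f_s-PV_z)$, and this vector has mean zero. Since $Q=B(I-P)$, we deduce that
$$|QV_z|\le2\min(1,\Delta_1),\qquad\Big|\langle V_z\rangle-\frac{\langle\theta_zf_s\rangle}{\langle\theta_z\rangle}\Big|\le\frac{4W_n}{S_n},\tag{6.2}$$
where $W_n=\sum_x\theta_1(\gamma(x))\min(1,\Delta_1(x))$.

Next, $Lf_s\ge-\gamma^{-1}e^{-s/\gamma}\ge-1/s$. Hence $\mathcal C_{n,\mu}(t,s)+t/s$ is nondecreasing in $t$. Helly's selection theorem and the uniqueness of Laplace transforms give the following.

**(H)** Consider any sequence of functions of the form $\mathcal C_{n,\mu}(\cdot,s)$. If their Laplace transforms converge on $[1,2]$ to that of a bounded continuous function on $(0,\infty)$, then they converge pointwise to that function.

For the rest of this section, $0<\alpha<1$ and the scale is intermediate or extreme. The function $\theta_z/\theta_1$ extends continuously to $[0,\infty]$. For a nonzero finite positive measure $m$ on $[0,\infty]$, set
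$$F_m(z)=\frac{\int f_s\,(\theta_z/\theta_1)\,dm}{\int(\theta_z/\theta_1)\,dm},\qquad\mathcal C[m]=\mathcal I_t[F_m].$$
By (2.2), $|F_m|\le C$ on $\mathbb S$, so $\mathcal C[m]$ is weakly continuous in $m$. It is unchanged when $m$ is multiplied by a constant. Also $\mathcal C[\delta_y]=e^{-s/y}$ and $\mathcal C[\varrho\theta_1\nu]=\mathcal C^\varrho(t,s)$. Let
$$m_n=K_n^{-1}\sum_x\theta_1(\gamma(x))\,\delta_{\gamma(x)},$$
so that $F_{m_n}=\langle\theta_zf_s\rangle/\langle\theta_z\rangle$. By Lemma 2.1(i), for every $\chi\in C[0,\infty]$,
$$K_n^{-1}\log\mathbb E\exp\Big(K_n\int\chi\,dm_n\Big)\to\int(e^{\chi\theta_1}-1)\,d\nu.\tag{6.3}$$

**Proposition 6.1.** *For all $\delta,M>0$ and all large $n$,*
$$\mathbb P\big(|\mathcal C_n(t,s)-\mathcal C[m_n]|>\delta\big)\le3e^{-MK_n}.$$

**Proof.** There is $\delta'>0$ such that, for every $n$ and every landscape, $W_n/S_n\le\delta'$ implies $|\mathcal C_n(t,s)-\mathcal C[m_n]|\le\delta$. Otherwise, take a sequence of counterexamples with $W_n/S_n\to0$. Along a subsequence the normalized measures $m_n$ converge weakly, and then (6.2) and (H) give a contradiction.

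Apply (6.3) with $\chi=-1/a$, for $a>0$. The right side tends to $-\infty$ as $a\to0$. So we may fix $a$ such that $\mathbb P(S_n\le aK_n)\le e^{-MK_n}$ for large $n$.

Order the vertices. Let $\Delta^-(x)$ and $\Delta^+(x)$ be the parts of the sum $\Delta_1(x)$ over $y<x$ and over $y>x$. Put
$$U^\pm=\{x:\Delta^\pm(x)>1/n\},\qquad W^\pm=\sum_{x\in U^\pm}\theta_1(\gamma(x)).$$
By Lemma 3.1(iii), $W_n\le CS_n/n+W^-+W^+$ and $|U^\pm|\le3n^3S_n$.

Reveal the depths in increasing order for $U^-$, and in decreasing order for $U^+$. Whether $x\in U^\pm$ is then known before $\gamma(x)$ is revealed. Consequently, for $\lambda>0$,
$$\mathbb E\exp\big(\lambda W^\pm-(e^\lambda-1)\ell_n|U^\pm|\big)\le1 .$$
Outside an event of probability $2e^{-MK_n}$, both $W^+$ and $W^-$ are thus at most $(MK_n+3e^\lambda n^3\ell_nS_n)/\lambda$. Recall that $n^3\ell_n\to0$. If moreover $S_n>aK_n$, we get $W_n/S_n\le2M/(a\lambda)+o(1)$. It remains to fix $\lambda$ large. ∎

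### 6.2. Proof of Theorem 1.4.

*Assertion (i).* We use [DZ, Corollary 4.6.14], which states the following. Suppose that an exponentially tight family in a locally convex Hausdorff space has a finite, Gateaux differentiable limiting logarithmic moment generating function. Then it satisfies a large deviation principle whose good rate function is the Legendre transform of that limit.

We apply this to $m_n$, in the space of signed measures on $[0,\infty]$ with the weak topology. The limit in (6.3) is finite and differentiable, and the choice $\chi=1$ gives exponential tightness. Since $\theta_1\nu$ is finite, the supremum defining the Legendre transform may be taken over bounded measurable $\chi$. It is infinite unless $m=\varrho\theta_1\nu$ with $\varrho\ge0$. In that case, pointwise optimization and truncation show that it equals $\mathrm{Ent}(\varrho)$.

The zero measure has infinite rate, because $\nu$ has infinite mass. The principle therefore restricts to nonzero positive measures, on which $\mathcal C[\cdot]$ is continuous. The contraction principle gives the large deviation principle for $\mathcal C[m_n]$, with rate $\mathcal J$. By Proposition 6.1, $\mathcal C_n(t,s)$ is exponentially equivalent to $\mathcal C[m_n]$, so it satisfies the same principle.

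The set $\{\mathcal J\le\lambda\}$ is a continuous image of the compact convex set $\{\mathrm{Ent}\le\lambda\}$. It is thus a compact interval, and it reduces to $\{\mathcal A_\alpha(t,s)\}$ for $\lambda=0$. For $\varrho=1+u\Psi_{t,s}$ we have $\mathrm{Ent}(\varrho)=O(u^2)$ as $u\to0$. By (2.4), the derivative of $\mathcal C^\varrho(t,s)$ at $u=0$ is $\pi^{-1}\sin(\pi\alpha)\Sigma^2(t,s)>0$. This proves the claim about the interior.

*Assertion (ii).* On a compact set disjoint from $\{\mathcal J\le\lambda_*\}$, the infimum of $\mathcal J$ exceeds $\lambda_*$. By the large deviation upper bound and the Borel–Cantelli lemma, such a set is visited only finitely often.

Conversely, let $\mathcal J(u)<\lambda<\lambda_*$. Each neighbourhood of $u$ has probability at least $e^{-\lambda K_n}$ for large $n$, and these numbers are not summable. For independent landscapes, $u$ is therefore almost surely a limit point.

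The set of limit points is closed and nonempty. It thus suffices to show that such $u$ are dense in $\{\mathcal J\le\lambda_*\}$ when $\lambda_*>0$. If $\lambda_*<\infty$, this follows from $\mathrm{Ent}(a\varrho+1-a)\le a\,\mathrm{Ent}(\varrho)$ on letting $a\uparrow1$. If $\lambda_*=\infty$, take $\varrho=1+M\mathbf 1_{[y,y+\delta]}$. Its entropy is finite, and $\mathcal C^\varrho(t,s)\to e^{-s/y}$ as $M\to\infty$ and then $\delta\to0$. These values cover $(0,1)$.

Finally, (1.1) is the statement $\lambda_*=0$.

*Assertion (iii).* Let $\{y_i\}$ be a Poisson process of intensity $K\nu$, and put $m_\infty=\sum_i\theta_1(y_i)\delta_{y_i}$. By (6.3), $K_nm_n\Rightarrow m_\infty$. By Proposition 6.1,
$$\mathcal C_n(t,s)\Rightarrow\mathcal C^{ext}(t,s):=\mathcal C[m_\infty].$$

Fix $y>0$. With positive probability, exactly one $y_i$ exceeds a small $\delta$, and it lies close to $y$. The points below $\delta$ are independent of this event, and their expected contribution to the mass of $m_\infty$ is $O(\delta^{1-\alpha})$. Hence $e^{-s/y}$ belongs to the support of $\mathcal C^{ext}(t,s)$, and this support is $[0,1]$. The second Borel–Cantelli lemma gives the claim about limit points.

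Now let $t_j\to0$. For the scale $t_jr_n$, the quantities corresponding to $\alpha_n$ and $K_n$ tend to $\alpha$ and $Kt_j^{-\alpha}$ as $n\to\infty$. Set $r_n'=t_jr_n$ for $n_j\le n<n_{j+1}$. If $n_j$ grows fast enough, then $r_n'$ is an intermediate scale with $\varepsilon=1$, and
$$K_{n_j}'\sim Kt_j^{-\alpha},\qquad\sqrt{K_n'}\,\big(|\alpha_n'-\alpha|+n^{-1}\big)\to0 .$$
We may also require that the laws of $t_j^{-\alpha/2}\mathcal C_{n_j}(t_j,\rho t_j)$ and $t_j^{-\alpha/2}\mathcal C^{ext}(t_j,\rho t_j)$ be at Lévy distance at most $1/j$. Theorems 1.2 and 1.3(i), applied to $r_n'$ at the point $(1,\rho)$, give the stated limit along $t_j$. ∎

## 7. General initial distributions.

### 7.1. Proof of Theorem 1.5(i).

**Lemma 7.1.** *On short and intermediate scales, $\sup_{z\in[1,2]}\max_x|QV_z(x)|\to0$ almost surely.*

**Proof.** Along the $n$ with $\ell_n\le n^{-3}$, (3.1) shows that $\max\Delta_1\to0$ almost surely, and (6.2) applies. If $\alpha>0$, this covers all large $n$.

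Suppose now that $\alpha=0$ and $\ell_n>n^{-3}$. Put $\bar V=1-V_z$ and $\bar f=1-f_s$. Then $|QV_z|\le\max P\bar V$. Iterating (6.1) gives
$$P\bar V(x)=\sum_{j\ge1}E_x\Big[(\theta_z\bar f)(J_n(j))\prod_{1\le i<j}(1-\theta_z)(J_n(i))\Big].$$
Let $a^+=\max P^{10}(\theta_1\bar f)$ and $a^-=\min P^{10}\theta_1$. For $j\le10$ we drop the product. For $j>10$ we keep only the factors with $i\le j-10$ and $i$ a multiple of $10$. By the Markov property, the $j$-th term is then at most $2a^+(1-a^-)^{\lfloor j/10\rfloor-1}$. Hence
$$P\bar V\le2\sum_{j=1}^{10}P^j(\theta_1\bar f)+20\,a^+/a^- .$$

The entries of $P^j$ are at most $1/n$, and those of $P^{10}$ are at most $Cn^{-5}$. Also $\mathbb E[\theta_1\bar f]\le Cd_n=o(\ell_n)$. Fix $\delta>0$. By (2.5), the probability that the sum over $j$ exceeds $\delta$ at some vertex is at most $N(Cd_n/\delta)^{\delta n/10}$. The probability that $a^+>\delta\ell_n$ or $a^-<\ell_n/2$ is at most $2Ne^{-c_\delta n^2}$. Both bounds are summable, since $d_n\to0$. ∎

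Next we check that $\mathcal C_n(t,s)\to\mathcal A_\alpha(t,s)$ in the stated modes. Convergence in probability follows from Theorem 1.2. For almost sure convergence there are three cases.

- If $0<\alpha<1$ and (1.1) holds, use Theorem 1.4(ii).
- If $\alpha=0$, use Theorem 1.2 and the summability of $v_n$.
- If $\alpha\ge1$, then (2.5) and Lemma 2.1(i), (ii), (iv) give $\langle\theta_1f_s\rangle/\langle\theta_1\rangle\to0$ almost surely. Also $W_n/S_n\le\max\Delta_1\to0$. So (6.2) and (H) give $\mathcal C_n(t,s)\to0$.

Passing to subsequences for the statement in probability, we may fix a realization for which the conclusion of Lemma 7.1 holds and $\mathcal C_n(\cdot,s)\to\mathcal A_\alpha(\cdot,s)$ at all rational times. By the monotonicity noted before (H), the convergence then holds at all times.

Let $x_n$ be vertices with $\gamma(x_n)\to y\in[0,\infty]$ along a subsequence. By (6.1), the Laplace transform $V_z(x_n)/z$ of $\mathcal C_{n,x_n}(\cdot,s)$ converges on $[1,2]$ to that of $\mathcal D_y(\cdot,s)$. By (H), $\mathcal C_{n,x_n}(t,s)\to\mathcal D_y(t,s)$. Since $y\mapsto\mathcal D_y(t,s)$ is continuous on the compact set $[0,\infty]$, the assertion follows. ∎

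### 7.2. Proof of Theorem 1.5(ii).

Let $\chi_n(y)=\mathcal I_t[\Theta_z(y)(f_s(y)-\bar F)]$. Then $|\chi_n|\le C\theta_1$, and by (2.4), $\chi_n(y)\to(\mathcal D_y-\mathcal A_\alpha)(t,s)$ uniformly in $y$. Put
$$\Xi_x=\sum_{x'}A^{-1}(x,x')\,\chi_n(\gamma(x')) .$$

In the second formula of (4.3), replace $\Phi_{f_s}/\Phi_1$ by $\bar F$. By (5.1) and Lemma 4.1, the resulting error in the integrand, restricted to $\Omega_n$, has $L^1$ norm at most
$$C|z|\,\|Y\|_2\|h_1(x)\|_2\le C|z|^4N^{-1/2}.$$
Then write $h_f=A^{-1}q_f$, and apply Proposition 4.2(iii) and Lemma 3.1(iii). Since $\ell_n\asymp1/b_n$, we obtain
$$\mathbb E\big[\mathbf 1_{\Omega_n}|\mathcal C_{n,x}-\mathcal C_n-\Xi_x|\big]\le C\big(N^{-1/2}+n^2b_n^{-3/2}\big),\qquad\mathbb E|\Xi_x|\le Cn^2/b_n.\tag{7.1}$$

Recall that $v_n\asymp\sqrt{b_n/N}$. If $\varepsilon>1/3$, both bounds in (7.1) are $o(v_n)$. Averaging over $\mu_n$ and using Theorem 1.2 proves the first claim.

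Let $\varepsilon<1/3$. Then $v_n$ and the first bound in (7.1) are exponentially smaller than $1/b_n$. It suffices to show that $2n^{-3}\le b_n|\Xi_x|\le n^3/2$ with probability tending to one. The upper bound follows from Markov's inequality.

For the lower bound, let $j$ be the least integer with $\binom nj\ge nb_n$. Then $\binom nj\le n^2b_n$ and $1\le j\le n/4$. Consider the sphere of radius $j$ around $x$. The sum of $k(x,\cdot)$ over this sphere is the mean time spent there, before time $n^2$, by the rate one walk started at a neighbour of $x$.

With probability $1-o(1)$, this walk is farther than $n/4$ from $x$ at time $n^2-1$, so it has hit the sphere by then. After hitting, it stays put for a unit time with probability $1/e$. The sum is therefore at least $1/4$. By symmetry and Lemma 3.1(ii),
$$A^{-1}(x,x')\ge\frac1{5n^2b_n}\qquad\text{for all }x'\text{ on the sphere.}$$

We now use the Kolmogorov–Rogozin inequality [R]. Write $\mathcal Q_l(\zeta)=\sup_a\mathbb P(a\le\zeta\le a+l)$. For independent variables $\zeta_i$,
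$$\mathcal Q_l\Big(\sum_i\zeta_i\Big)\le C\Big(\sum_i(1-\mathcal Q_l(\zeta_i))\Big)^{-1/2}.$$
Let $a_0=1-\mathcal A_\alpha(t,s)>0$. The limit of $\chi_n$ equals $0$ at $y=0$ and $a_0$ at $y=\infty$. So $\chi_n(\gamma(x'))$ is below $a_0/3$ with probability $1-o(1)$, and above $2a_0/3$ with probability at least $c/b_n$.

Take $l=a_0/(20n^2b_n)$. Each term of $\Xi_x$ indexed by the sphere then has $1-\mathcal Q_l\ge c/b_n$, and there are at least $nb_n$ such terms. Thus $\mathcal Q_l(\Xi_x)\le Cn^{-1/2}$, which proves the lower bound. ∎
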